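\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand\OO{\mathcal O}
\newcommand\EE{\mathcal E}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\DD{\mathcal D}
\newcommand\VV{\mathbb V}
\newcommand\PPP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\ot{\otimes}
\newcommand\vol{\operatorname{vol}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Pic{\operatorname{Pic}}
\title[Varieties with bounded $\chi(\omega_X)$]{Varieties of maximal Albanese dimension with bounded $\chi(\omega_X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In each dimension, the varieties of general type with given $\chi(\omega_X)$ that admit a generically finite morphism to a simple abelian variety are birationally bounded.
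\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension. One or two numerical invariants are sometimes enough to identify $X$. If $P_2(X)=1$, then $X$ is birational to an abelian variety \cite{CH1}. The varieties with $q(X)=\dim(X)$ and $P_3(X)=2,3,4$ are described in \cite{HP}, \cite{Ha}, \cite{CH2}, and those with $q(X)=\dim(X)$ and $P_2(X)=2$ in \cite{Ji}. Each of these results treats one value of one invariant. Behind them lies the question of whether an arbitrary value leaves only finitely many families to classify. By \cite{GL},
$$0\le \chi(\omega_X)\le P_1(X)\le P_2(X)\le P_3(X)\le\cdots,$$
so the strongest form of the question concerns $\chi(\omega_X)$. The closest known results are the following.

\begin{thm}{\bf (cf. \cite{EL}, \cite{CDJ}, \cite{JLT})}
Let $X$ be of general type and of maximal Albanese dimension.
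\begin{enumerate}
\item If $\dim(X)=2$, then $\vol(X)\le 9\chi(\omega_X)$ (Bogomolov--Miyaoka--Yau).
\item If the Albanese image is not fibered by tori, or if the Albanese variety has at most two simple factors, then $\chi(\omega_X)>0$.
\item If $X$ resolves a normal subvariety of an abelian variety and $\chi(\omega_X)=1$, then this subvariety is a product of theta divisors.
\end{enumerate}
\end{thm}

From dimension $3$ on, the singularities of a minimal model enter the Riemann--Roch formula and (1) has no direct analogue. Ein and Lazarsfeld \cite{EL} found threefolds of general type with $\chi(\omega_X)=0$. Here are two variants of their construction.

\medskip\noindent{\bf Example 1.}
On a product of three elliptic curves take line bundles $L_1,L_2,L_3$ of multidegrees $(0,0,1)$, $(1,1,0)$, $(k,0,0)$, and double covers branched along general members of $|2L_i|$. Let $X$ resolve the quotient of their fiber product by the diagonal involution. The direct image of $\omega_X$ is $\OO\oplus\bigoplus_{i<j}L_i\ot L_j$. Hence $q(X)=3$ and $\chi(\omega_X)=1$, while $\vol(X)=24(k+1)$.

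\medskip\noindent{\bf Example 2.}
Let $C\to D$ be a double cover of a curve of genus $2$ with $2k$ branch points, and let $X$ resolve the quotient of $C^3$ by the diagonal involution. The Albanese image $D^3$ contains no tori. One has $\chi(\omega_X)=1+3(k+1)^2$ and $\vol(X)=24(k+2)^3$.

\medskip
Thus boundedness fails in the presence of subtori, and even without them there is no linear inequality. Our main result is that boundedness holds nevertheless.

\begin{thm}\label{T2}
There is a function $v(n,c)$ with the following property. Let $X$ be a smooth projective variety of dimension $n$ with a generically finite morphism to a simple abelian variety. If $\chi(\omega_X)\le c$, then $\vol(X)\le v(n,c)$. Consequently, either $X$ is birational to an abelian variety, or $X$ belongs to a birationally bounded family depending only on $n$ and $c$.
\end{thm}

The same conclusion follows if $P_m(X)\le c$ for one $m\ge1$. The morphism may be surjective, as in the case $q(X)=\dim(X)$ of \cite{CH2}. No assumption is made on its degree, on the singularities of its branch locus, or on a polarization. We deduce the theorem from a more general statement.

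\begin{thm}\label{T3}
Let $a:X\to A$ be a generically finite morphism to an abelian variety of dimension $g$. Assume that
\begin{itemize}
\item[$(*)$] $a(X)$ contains no translate of an abelian subvariety different from $0$ and $A$.
\end{itemize}
Then $\vol(X)$ is bounded by a function of $g$ and $\chi(\omega_X)$.
\end{thm}

The bounds obtained are very large. We do not know whether $(*)$ can be replaced by the condition that $a(X)$ is of general type.

In \S3 we bound the characteristic cycle of $a$ by reduction modulo $p$. Differential operators of order less than $p$ are used in a related way, for the Durfee inequality, in \cite{Y}. In \S4 and \S5 we bound the ramification of the Gauss maps of this cycle. The formula of \S4 is modeled on those of \cite{LW} and \cite{EKZ}. Its positivity comes from Katz's middle convolution \cite{Kz}, whose Hodge degrees were computed in \cite{DS}, and we apply it through Pardini's covering trick \cite{Pa}. This settles the case $a(X)\ne A$. The surjective case is treated in \S6.

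\medskip\noindent{\bf Notation and conventions.}
From now on $a:X\to A$ satisfies $(*)$, $n=\dim(X)>0$, $Y=a(X)$ and $\chi=\chi(\omega_X)$. We assume $g\ge2$, the case $g=1$ being trivial. The finite part of the Stein factorization of $a$ is $f:\bar X\to A$. A quantity is \emph{bounded} if it is bounded above by a function of $g$ and $\chi$. We put $\vol(X)=\limsup n!P_m(X)/m^n$ and ${\bf e}(\alpha)=\exp(2\pi i\alpha)$.

\section{Preliminaries}
\subsection{Characteristic cycles and Gauss maps}
Write $T^*A=A\times V^*$, and let $\gamma$ be the projection to $V^*$. For a subvariety $Z\subset A$, let $\Lambda_Z$ be its conormal variety and $\deg\Lambda_Z$ the generic degree of $\gamma|_{\Lambda_Z}$. By $(*)$ and \cite{We}, $\deg\Lambda_Z>0$ for all $Z\subset Y$ with $Z\ne A$.

Let $\PP=f_*IC_{\bar X}$. Write its characteristic cycle as $\sum m_Z\Lambda_Z$, with support $\Lambda$, and put
$$N=\sum m_Z\deg\Lambda_Z .$$
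By \cite{FK}, this is the Euler characteristic of $\PP$. Suppose that the graph of $dh$ meets $\Lambda$ at an isolated point over $x\in A$. Then the vanishing cycles of $\PP$ for $h$ at $x$ sit in one degree, and their dimension is the local intersection number (cf. \cite{Gi}). They form a rational vector space with quasi-unipotent monodromy, which is a direct sum indexed by $f^{-1}(x)$.

Let $Z'\subset\bar X$ be a subvariety with $Z=f(Z')\neq A$. Let $m(Z')$ be the dimension of the summand at a general point of $Z'$, for a transversal intersection at a general point of $\Lambda_Z$. Thus $m_Z=\sum m(Z')\deg(Z'/Z)$. We call $Z'$ \emph{critical} if $m(Z')>0$. If $Y\ne A$, then $m(\bar X)=1$. If $Y=A$, a ramification divisor $R$ of index $e$ has $m(R)=e-1$.

For $Z'$ critical, let $W(Z')$ be a resolution of the main component of $Z'\times_Z\PPP(\Lambda_Z)$. It is generically finite over $\PPP^{g-1}=\PPP(V^*)$, and the sum of these degrees over all critical $Z'$ is at most $N$. The preimage of a general line is a smooth irreducible curve, the \emph{polar curve} of $Z'$.

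\subsection{Exponents}
Let $M$ be the regular holonomic right $\DD_A$-module corresponding to $\PP$. It has no submodule or quotient with support smaller than $Y$. By \cite{S1}, \cite{S3}, its Hodge filtration has a Cohen--Macaulay associated graded module and has lowest piece $E:=a_*\omega_X$. In particular $M=E\cdot\DD_A$.

\begin{lem}\label{filt}
There is a good filtration $M_\bullet$, with $M_{-1}=0$, such that $G=\operatorname{gr}M$ has no embedded points, and its stalk $G_Z$ at the generic point of $\Lambda_Z$ is a vector space over $\mathbb C(\Lambda_Z)$ for all $Z\neq A$.
\end{lem}
\begin{proof}
By \cite[5.1.11]{KK}, there is a good filtration with the second property. Let $T\subset G$ be the largest submodule with support of dimension $<g$. Replace $M_k$ by the sheaf of sections of $M_{k+1}$ with symbol in $T$. This does not change the generic stalks. If $M_\bullet$ lies in a given shift of the Hodge filtration, so does the new filtration, because $T$ maps to zero in a Cohen--Macaulay module of dimension $g$. The Rees module of the Hodge filtration is noetherian, so the process stops, and then $T=0$. Finally, shift the indices.
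\end{proof}

Let $Z\ne Y$ have $m_Z>0$. Near its generic point choose coordinates in which $Z=\{y_1=\dots=y_c=0\}$, and put $\theta=\sum y_i\partial_{y_i}$. Let $\sigma$ denote symbols. Choose an operator $Q$ of order $q$ such that $\sigma(\theta Q)$ kills $G$ and $\sigma(Q)$ does not vanish identically on $\Lambda_Z$. For $m\in M_j$ set
$$\Theta(\sigma_j(m))=\sigma_{j+q}(m\theta Q)/\sigma(Q)-j\,\sigma_j(m)\ \in G_Z .$$
If $P$ has order $l$, then $\sigma_l([P,\theta])=l\,\sigma_l(P)$ on $\Lambda_Z$. So $\Theta$ is linear over the ring of symbols, and it defines an endomorphism of $G_Z$. Its eigenvalues $\alpha$ are the \emph{exponents} along $Z$.

The endomorphism $\Theta$ is the residue of the Gauss--Manin connection on the vanishing cohomology of a general linear function of the $y_i$ on a normal slice. Hence the numbers ${\bf e}(\alpha)$, with multiplicities, are the eigenvalues of the monodromy on these vanishing cycles (cf. \cite{KK}, \cite{K}, \cite{Gi}). This monodromy is a quasi-unipotent rational matrix of size $m_Z$. Writing $\tau(\alpha)\in(0,1]$ for the representative of $\alpha$ modulo $\Z$, we obtain:
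\begin{itemize}
\item[(E)] The exponents along $Z$ are rational, their denominators are bounded in terms of $m_Z$, and at least half of them satisfy $\tau(\alpha)\ge 1/2$.
\end{itemize}

\subsection{The Griffiths class}
A \emph{variation} will be a complex direct summand of an admissible rational variation of mixed Hodge structure with quasi-unipotent local monodromy. Let $\VV$ be a variation on $S-D$, where $S$ is a smooth projective curve or surface and $D$ has simple normal crossings. Let $\mathcal V$ be the Deligne extension whose residues have eigenvalues in $[0,1)$, and let $\EE^p=\operatorname{gr}^p_F\mathcal V$. Using these eigenvalues as parabolic weights, put
$$\lambda(\VV)=\sum_p p\cdot\text{par-}c_1(\EE^p).$$
This class is additive in exact sequences and commutes with pull-back. It is unchanged by Tate twists and by twists with characters of finite order. On a curve we identify it with its degree. We use the following standard facts (cf. \cite{S2}, \cite{Ko}).
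\begin{itemize}
\item[(H1)] $\operatorname{gr}_F^pH^*(S-D,\VV)$ is the hypercohomology of the complex of vector bundles $\EE^p\to\EE^{p-1}\ot\Omega^1_S(\log D)\to\cdots$.
\item[(H2)] On a curve, $\lambda(\VV)\ge0$. If $\VV$ is pure and $\lambda(\VV)=0$, then the Hodge filtration is flat and $\VV$ is unitary.
\item[(H3)] On a surface, the degree of $\lambda(\VV)$ on a component of $D$ is $\lambda$ of the variation of nearby cycles along that component.
\end{itemize}

\begin{lem}\label{ara}
Let $\VV$ be a pure variation on $\PPP^1-D$ with Hodge indices in $[0,n]$ and local monodromies $T_x$. Put $d(\VV)=\sum_x\rk(T_x-1)$. Then $\lambda(\VV)\le C_nd(\VV)$, where $C_n$ depends only on $n$.
\end{lem}
\begin{proof}
We may split off the constant part. Then $\dim IH^1=d(\VV)-2\rk\VV\geq 0$, and $H^1/IH^1$ is the sum of the local coinvariants, twisted by $(-1)$. With $r_p=\rk\EE^p$, the dimension of $\operatorname{gr}^p_FH^1$ therefore differs from $|D|r_{p-1}$ by at most $d(\VV)$. By (H1) it equals $\deg\EE^{p-1}-\deg\EE^p+(|D|-1)r_{p-1}-r_p$. So $|\deg\EE^p-\deg\EE^{p-1}|\le2d(\VV)$ for all $p$. The parabolic weights add up to at most $d(\VV)$.
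\end{proof}

\begin{lem}\label{unit}
Let $T_1,\dots,T_l$ be unitary matrices. Suppose that the eigenvalues $\ne1$ of $T_1\cdots T_l$ are, with multiplicities, those of all the $T_i$ taken together. Then the images of the $T_i-1$ are mutually orthogonal.
\end{lem}
\begin{proof}
Comparing ranks, these images are independent, and $\rk(T_1\cdots T_j-1)=\sum_{i\le j}\rk(T_i-1)$ for every $j$. Let $\Delta(T)=\prod|1-\zeta|$, the product over the eigenvalues $\zeta\neq1$ of $T$. Suppose that $S-1$ and $T-1$ have independent images, and let $U$ be the matrix formed by orthonormal bases of the two images. On their sum,
$$S^{-1}-T=U\operatorname{diag}(S^{-1}-1,\,1-T)\,U^*.$$
Hence $\Delta(ST)=|\det U|^2\Delta(S)\Delta(T)$. By Hadamard's inequality $|\det U|\le1$, with equality only if the images are orthogonal. Apply this to the partial products.
\end{proof}

\section{The characteristic cycle of varieties with bounded $\chi(\omega_X)$}
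\begin{thm}\label{TN}
The number $N$ is bounded.
\end{thm}
\begin{proof}
Spread out $a$, $E\subset M$, the filtration of Lemma \ref{filt} and the endomorphisms $\Theta$ over a finitely generated ring. Reduce to an algebraically closed field of characteristic $p\gg0$, with $p\equiv1$ modulo a common denominator $b$ of all the exponents. We keep the same notation, and $\DD_A$ is now the ring of crystalline differential operators. By generic flatness, Lemma \ref{filt} remains valid. Let $F$ be the Frobenius of $A$.

\begin{claim}\label{c1}
There is a $\DD_A$-linear map $\rho:M\to F^*E$ which, for $k\le p/2$, is injective on $M_k$ at the generic point of $Y$. For general $\eta\in\Pic^0(A)$ one has $h^0(F^*E\ot\eta)\le p^g\chi$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c1}]
As $\omega_A$ is trivial, $F^*E\cong\mathcal Hom(F_*\OO_A,E)$. This is a right $\DD_A$-module by precomposition. Let $C$ be the Cartier operator of $X$, and send $s\ot P\in E\ot\DD_A$ to the map $h\mapsto C(P(h)s)$.

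Near the generic point of $Y$, the relations of $M$ are generated by the elements $L_vs\ot1+s\ot v$, with $v$ a vector field tangent to $Y$. They go to zero because the Lie derivative $L_v(hs)$ is exact. Since $F$ is flat, $Y$ is the only associated point of $F^*E$. So the map factors through $M$ everywhere.

At the generic point of $Y=\{y=0\}$, an element of $M_k$ is a sum $\sum s_I\partial_y^I$ with $|I|<p$. Choose $J$ of maximal length with $s_J\ne0$. The value at $y^Jh$ is $J!\,C(hs_J)$. This is nonzero for some $h$, because $X\to Y$ is separable.

The bundle $F_*\OO_A$ is translation invariant, hence an iterated extension of $p^g$ elements of $\Pic^0(A)$ \cite{Mu}. For general $\eta_1$ one has $h^0(E\ot\eta_1)\le\chi$, by \cite{GL} and semicontinuity. The last assertion follows from the projection formula, with $\eta=\eta_1^{\ot p}$.
\end{proof}

Fix $0<\epsilon<1/2$ different from all the $\tau(\alpha)$. Put $k=\lfloor\epsilon p\rfloor$ and $\KK_j=M_j\cap\ker\rho$.

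\begin{claim}\label{c2}
Let $Z\ne Y$ have $m_Z>0$. Assume that $\tau(\alpha)>\epsilon$ for all exponents along all $Z_1$ with $Z\subsetneq Z_1\subsetneq Y$. Then, for $p\gg0$ and $j\le k$, the image of $\sigma_j(\KK_j)$ in $G_Z$ lies in the sum of the generalized eigenspaces of $\Theta$ with $\tau(\alpha)<\epsilon$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c2}]
Localize at the generic point of $Z$. By Claim \ref{c1} and descending induction on $\dim Z$, the symbols of $\KK_j$ vanish generically on every component of $\Lambda$ other than $\Lambda_Z$. By Lemma \ref{filt} they are killed by the ideal $I_Z$. Thus $\KK_jI_Z\subset\KK_{j-1}$ for $j\le k$. In particular $\theta$ preserves $\KK_j$, and it acts on symbols as $\Theta+j$.

Fix an integer $j_0$ larger than all the $|\alpha|$. In characteristic zero, $M_{j_0}$ has no sections supported on a proper subset of $Y$. The same holds for $p\gg0$, so $\KK_{j_0}=0$ and $\KK_jI_Z^{\,j-j_0}=0$. The identity
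$$\theta(\theta-1)\cdots(\theta-r+1)=\sum_{|I|=r}\frac{r!}{I!}\,y^I\partial_y^I$$
now shows that $\prod_{j_0<i\le j}(\Theta+i)$ kills $\sigma_j(\KK_j)$.

So an exponent $\alpha$ can occur only if $b(\alpha+i)=lp$ for some integer $l$ and some $j_0<i\le k$. Here $l>0$, and $l/b\equiv\alpha$ modulo $\Z$ because $p\equiv1$ modulo $b$. Hence $\alpha+\epsilon p\ge\tau(\alpha)p$. For $p\gg0$ this gives $\tau(\alpha)<\epsilon$.
\end{proof}

Let $N_r=\sum_{\dim Z\ge r}m_Z\deg\Lambda_Z$. We show by descending induction that $N_r$ is bounded, starting from $N_{n+1}=0$. Assume that $N_{r+1}$ is bounded. By $(*)$, so is $m_Z$ for every $Z\ne Y$ with $\dim Z>r$. By (E), we may take $\epsilon$ smaller than $\tau(\alpha)$ for all exponents along these $Z$, with $1/\epsilon$ bounded.

Let $G'\subset G$ be the graded submodule of sections which vanish generically on $\Lambda_Y$, and whose germ in $G_Z$ lies in the generalized eigenspaces with $\tau(\alpha)<\epsilon$ for each $Z\ne Y$ with $\dim Z\ge r$. It is defined in characteristic zero. By the two claims, $\sigma_j(\KK_j)\subset G'_j$ for $j\le k$. The sheaves $\gamma_*G$ and $\gamma_*G'$ have ranks $N$ and $N'$, and (E) gives $N-N'\ge N_r/2$.

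Their higher direct images are torsion sheaves on $V^*$. Therefore
$$\chi(G_j)=\frac{Nj^{g-1}}{(g-1)!}+O(j^{g-2}),\qquad h^i(G_j)=O(j^{g-2})\quad(i>0),$$
and likewise for $G'$. By generic freeness these estimates are uniform in $p\gg0$. By semicontinuity they persist, for $j\le k$, after twisting by a general $\eta$. Summing over $j$, we obtain
$$p^g\chi\ \ge\ h^0(M_k\ot\eta)-h^0(\KK_k\ot\eta)\ \ge\ (N-N')\frac{k^g}{g!}-O(k^{g-1}).$$
Letting $p\to\infty$ gives $N_r\le2\,g!\,\epsilon^{-g}\chi$.
\end{proof}

\section{Variations on families of rational curves}
If a matrix $T$ has eigenvalues ${\bf e}(\alpha_j)$ with $0\le\alpha_j<1$, put
$$w(T)=\tfrac12\sum_j\alpha_j(1-\alpha_j)=w(T^{-1}).$$

Let $\pi:S\to C$ be a smooth projective surface fibered in reduced nodal curves of genus $0$. Let $D$ be a union of disjoint sections $u_i$ and of fibers, including all the singular ones. Let $\VV$ be a pure variation on $S-D$, and put $\lambda=\lambda(\VV)$. Suppose that some vertical components of $D$, including all those which meet the $u_i$, are designated as \emph{principal}. We assume that the monodromy around them is unipotent, and that the other vertical components form chains of $(-2)$-curves joining two principal ones.

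Such a chain $e$ has $k_e-1$ components. A node between two principal components counts as a chain with $k_e=1$. Let $T_e$ be the monodromy along its vanishing loop, and $T_i$ the monodromy around $u_i$. Let $IH^j$ be the variations given by the intersection cohomology of the fibers.

\begin{prop}\label{RR}
There are numbers $0\le \ell_i\le\lambda\cdot u_i$ such that
$$\lambda(IH^1)-\lambda(IH^0)-\lambda(IH^2)=\sum_i\ell_i+\lambda\cdot K_{S/C}-\sum_iu_i^2\,w(T_i)-\sum_ek_e\,w(T_e).$$
If $1$ is not an eigenvalue of $T_i$, then $\ell_i=\lambda\cdot u_i$.
\end{prop}
\begin{proof}
Let $H^0,H^1$ be the cohomology of the punctured fibers. Base change multiplies all the terms by its degree, so we may assume that $H^0$ and $H^1$ have unipotent local monodromy. Put $\omega=K_{S/C}+\sum u_i$. It has degree $0$ on the sections and on the chains.

By (H1), we can compute the Euler characteristic of $\operatorname{gr}^p_FH^*(S-D,\VV)$ either on $S$ or, through the Leray spectral sequence, on $C$. Both computations have the form $\chi(\mathcal R^p)-\chi(\mathcal R^{p-1}\ot\Omega^1_C(\log))$. In the first, $\mathcal R^p=R\pi_*\EE^p-R\pi_*(\EE^{p-1}\ot\omega)$. In the second, $\mathcal R^p$ is the $p$-th Hodge bundle of $H^0-H^1$. The ranks agree, and hence, by induction on $p$, so do the degrees.

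Riemann--Roch gives
$$\deg R\pi_*(\EE^p\ot\omega)=\deg R\pi_*\EE^p+c_1(\EE^p)\cdot\omega,$$
and the parabolic weights do not affect intersections with $\omega$. Therefore
$$\lambda(H^1)-\lambda(H^0)=\lambda\cdot\omega+\operatorname{ch}_2(\mathcal V)-\tfrac12c_1(\mathcal V)\cdot K_{S/C}.$$

Let $R_j$ be the residues along the components $D_j$ of $D$. By \cite[Appendix B]{EV}, $c_1(\mathcal V)=-\sum\operatorname{tr}(R_j)D_j$ and $\operatorname{ch}_2(\mathcal V)=\frac12\sum\operatorname{tr}(R_jR_l)D_j\cdot D_l$. Principal components contribute nothing. Since $K_{S/C}\cdot u_i=-u_i^2$, the section $u_i$ contributes $-u_i^2w(T_i)$. An eigenvalue ${\bf e}(\alpha)$ of $T_e$ has $k_e\alpha\in\Z$, and it gives the residue eigenvalues $\{j\alpha\}$, $0\le j\le k_e$, along the chain. It contributes
$$-\tfrac12\sum_{0\le j<k_e}\big(\{(j+1)\alpha\}-\{j\alpha\}\big)^2=-\tfrac12k_e\alpha(1-\alpha).$$

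Finally, let $\VV_i$ be the variation of coinvariants of $T_i$. There is an exact sequence $0\to IH^1\to H^1\to\bigoplus\VV_i(-1)\to IH^2\to0$. Put $\ell_i=\lambda\cdot u_i-\lambda(\VV_i)$. As $\VV_i$ is a quotient of the nearby cycles along $u_i$, the assertions on $\ell_i$ follow from (H2) and (H3).
\end{proof}

A local system on a disc with holes is \emph{elementary} if each of its composition factors has rank one and has nontrivial monodromy around at most one hole.

\begin{prop}\label{defect}
Let $\mathbb U$ be a variation on $\mathbb C-\{c_1,\dots,c_l\}$ with local monodromies $T_j$, and let $T=T_1\cdots T_l$ be the monodromy along a large circle. Then
$$\delta(\mathbb U):=\lambda(\mathbb U)+\sum w(T_j)-w(T)\ \ge\ 0 .$$
If $\delta(\mathbb U)=0$, then $\mathbb U$ is elementary.
\end{prop}
\begin{proof}
By additivity we may assume that $\mathbb U$ is pure, of rank $r$. For rational $0<\vartheta<1$, consider $\mathbb U\ot(u-t)^\vartheta$ on $\PPP^1_u\times\PPP^1_t\to\PPP^1_t$. After a base change, and blow-ups separating the sections $u=c_j$, $u=\infty$, $u=t$, Proposition \ref{RR} applies.

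We divide all numbers by the degree of the base change. The constant sections have square $-1$, and the section $u=t$ has square $1-l$. The chains over $t=c_j$ have monodromy ${\bf e}(\vartheta)T_j$, and those over $t=\infty$ have monodromy $T$. In each case $\sum k_e=1$. The class $\lambda$ comes from $\PPP^1_u$, so it has degree zero on $K_{S/C}$ and on the constant sections. Also $IH^0=IH^2=0$. Hence
$$0\le\lambda(IH^1)=\delta(\mathbb U)+w({\bf e}(\vartheta)T)+(l-1)r\,w({\bf e}(\vartheta))-\sum w({\bf e}(\vartheta)T_j).$$
The right-hand side is a continuous function on $\mathbb R/\Z$ with mean value $\delta(\mathbb U)$. So $\delta(\mathbb U)\ge0$.

If $\delta(\mathbb U)=0$, this function vanishes identically. Its value at $0$ is $\lambda(\mathbb U)$, so $\mathbb U$ is unitary. The jumps of its derivative vanish, so the eigenvalues $\ne1$ of $T$ are those of all the $T_j$. Now apply Lemma \ref{unit}.
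\end{proof}

\section{Polar curves and varieties with $a(X)\ne A$}
\subsection{A net of divisors}
Fix a line bundle $H$ on $A$ which separates jets of high order at any three points. A subscript $k$ denotes base change by multiplication by $k$ on $A$. In this section $O(\cdot)$ refers to $k\to\infty$, with $X$ and $H$ fixed.

Choose a general plane $\Pi\subset|H|$ and a general point $[h_0]\in\Pi$. Near a point $b=[h]$ we use the coordinates $(s,u)\mapsto[h+sh_1-uh_0]$, so that $s$ is the projection from $[h_0]$.

Let $\mathcal R$ be the Radon transform of $\PP_k$, restricted to $\Pi$. Its stalk at $[h]$ is the cohomology of $\{h=0\}$ with coefficients in $\PP_k$. We recall its properties (cf. \cite{Br}). Let $B_Z\subset\Pi$ be the curve cut out by the dual variety of $Z_k$, and let $B=\sum m_ZB_Z$. Off the zero section, the characteristic cycle of $\mathcal R$ is $\sum m_Z\Lambda_{B_Z}$. Its vanishing cycles along a line $s={\rm const}$ are those of $\PP_k$ for the function $(h+sh_1)/h_0$. On $\Pi-B$ all its cohomology sheaves are constant, except for the middle one. This is a pure rational variation $\VV$ with Hodge indices in $[0,n-1]$.

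Let $Z'$ be critical, $W=W(Z')$, and let $\Gamma$ be the polar curve. Let $\xi$ be the pull-back of the hyperplane class of $\PPP^{g-1}$. On $W_k$, let $\mathcal Q$ be the quotient of the bundle of $1$-jets of $H$ by the tautological line $H-\xi$. The net defines a section of $\mathcal Q\boxtimes\OO(1)$ on $W_k\times\Pi$. Its zero locus is a smooth curve $\Gamma_k$, which maps onto $B_Z$.

The class of $\Gamma_k$ in $W_k$ is $c_{g-2}(\mathcal Q)$, and its $\OO(1)$-degree is $c_{g-1}(\mathcal Q)$. We have $c(\mathcal Q)=(1+H)^{g+1}/(1+H-\xi)$, and $H$ is numerically $k^{-2}$ times a class coming from $W$. By adjunction,
\begin{equation}\label{e1}
\deg K_{\Gamma_k}=k^{2g}\deg K_\Gamma+O(k^{2g-2}),\qquad \deg B=Nk^{2g}+O(k^{2g-2}).
\end{equation}
(If $Y=A$, the degree of $B_A$ does not depend on $k$.) The tangents to $B_Z$ through $[h_0]$ come from zeros of $h_0$ on $\Gamma_k$. So there are $O(k^{2g-2})$ \emph{tangency points}.

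Let $\Lambda^\circ\subset\Lambda$ be a dense open conic set of covectors which lie on a single $\Lambda_Z$, over a smooth point of $Z$ above which the critical $Z'\to Z$ are \'etale. The divisors in $\Lambda-\Lambda^\circ$ are called \emph{special}. Let $[h]\in B$. A count of conditions on jets shows that the covectors $(x,dh(x))\in\Lambda_k$ with $h(x)=0$ are of one of the following kinds:
\begin{itemize}
\item[(i)] one or two points of $\Lambda^\circ_k$, at which $h|_{Z_k}$ is a Morse function;
\item[(ii)] one point of $\Lambda^\circ_k$, at which $h|_{Z_k}$ has Milnor number $2$;
\item[(iii)] one general point of a special divisor, at which $h$ has a general Hessian.
\end{itemize}
In case (iii), $\operatorname{mult}_bB$ is the multiplicity of the characteristic cycle along the divisor. It is at most $N$ unless $\gamma$ contracts the divisor.

The contracted divisors give $O(k^{2g-2})$ points $b$. Indeed, their preimages in $W$ have $\xi$-degree zero, and a divisor $Z\times0$ of the zero section gives $O(H^{g-1}\cdot Z_k)$ points. We call these points and the tangency points \emph{exceptional}. The multiplicity of $B$ at them is $O(1)$. Every other point of $B_Z$, $Z\ne A$, is of kind (i) or has $\operatorname{mult}_bB\le2N$.

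\subsection{Essential points}
Let $u_i(s)$ be the Puiseux branches of $B$ at $b=(0,0)$. Let $\Phi_i$ be the vanishing cycles at $u_i(s)$, taken in the direction of the positive real $u$-axis. A \emph{cluster} is a set $v$ of at least two branches of the form $\{j:\operatorname{ord}(u_j-u_i)\ge\nu\}$. Its \emph{depth} $\nu_v$ is the least order of a difference of its members, and $\nu_v\ge1$ unless $b$ is a tangency point. Its maximal proper subclusters and its remaining branches are its \emph{children}.

For small $s\ne0$, surround the clusters and the branches by nested discs $D_v$ in the $u$-line. Let $D_v^\circ$ be $D_v$ with the discs of its children removed. We say that $b$ is \emph{essential} if $\VV|_{D^\circ_v}$ is not elementary for some cluster $v$ at $b$.

\begin{prop}\label{count}
There is a bounded number $C$ such that at most $Ck^{2g}+O(k^{2g-2})$ essential points have $\operatorname{mult}_bB\le2N$.
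\end{prop}
\begin{proof}
Blow up $[h_0]$, with exceptional section $u_\infty$. Make a base change of degree $m$ after which $B$ consists of sections $u_i$, and blow up until these are disjoint. The principal components are the original fibers and one curve $E_v$ for each cluster. After a further base change, the monodromy around them is unipotent. With depths now measured on the new base $C'$, we have
$$K_{S/C'}\equiv-2u_\infty-m\cdot(\text{fiber})+\sum\nu_vE_v+(\text{an effective divisor on the chains}).$$
Moreover, $-u_i^2$ is $-m$ plus the sum, over the fibers, of the depth of the smallest cluster containing $u_i$. The chain from $E_v$ to its parent has $k_e$ equal to the difference of their depths, the original fiber having depth $0$.

The variation $\VV$ is constant on $u_\infty$. Let $\mathbb U_v$ be the nearby cycles along $E_v$, whose local system is $\VV|_{D^\circ_v}$. In Proposition \ref{RR}, collect the coefficient of each $\nu_v$ and discard nonnegative terms. This gives
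$$\sum_v\nu_v\,\delta(\mathbb U_v)\le\lambda(IH^1)+m\Big(\lambda(\VV|_{\rm line})+\sum_iw(T_i)\Big).$$

Divide by $m$ to return to $\Pi$. We have $\sum w(T_i)\le d(\VV|_{\rm line})\le\deg B$. The function $s$ has vanishing cycles only at tangency points, so $d(IH^1)=O(k^{2g-2})$. By Lemma \ref{ara} and (\ref{e1}),
$$\sum_{b}\ \sum_{v\text{ at }b}\nu_v\,\delta(\mathbb U_v)\le(C_n+1)Nk^{2g}+O(k^{2g-2}).$$
By Proposition \ref{defect}, all the terms are nonnegative, and every essential point has a positive one.

Suppose that $b$ is not a tangency point and that $\operatorname{mult}_bB\le2N$. The monodromies $T$ entering $\delta(\mathbb U_v)$ are rational matrices with $\rk(T-1)\le2N$. So their eigenvalues have a bounded common order $o$, and $\delta(\mathbb U_v)\in\frac1{2o^2}\Z$. Since $\nu_v\ge1$, the proposition follows.
\end{proof}

\begin{lem}\label{iness}
Suppose that $b$ is neither essential nor a tangency point.
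\begin{itemize}
\item[a)] Each $u_i(s)$ is single valued, and the monodromy of $\Phi_i$ around $s=0$ is unipotent.
\item[b)] Let $D$ be a disc in the $u$-line with boundary in some $D_v^\circ$. The characteristic polynomial of the monodromy along $\partial D$ on the total vanishing cycles over $D$ is the product of those of the local monodromies on the $\Phi_i$ with $u_i\in D$.
\end{itemize}
\end{lem}
\begin{proof}
In b), the eigenvalues $\ne1$ are those of the monodromy of $\VV$. They are additive over the children of each cluster, because $\VV|_{D_v^\circ}$ is elementary. Dimensions are additive as well. This proves b).

For a), let $s$ run over a small circle, and let $L(\cdot)$ denote the Lefschetz number of the monodromy, with coefficients in $\mathcal R$. If a cluster or branch $v$ is invariant, center $D_v$ at its barycenter and let $p_v$ be the rightmost point of $D_v$. Put $a_v=L(D_v)-L(p_v)$.

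Up to one global sign, $a_v$ is the trace on $\Phi_i$ when $v$ is a branch $u_i$. It is $\sum\dim\Phi_i$ when $v$ consists of all the branches. Indeed, $ds$ is not characteristic at $b$, so this relative cohomology extends as a local system across $s=0$.

We claim that $a_v=\sum a_c$, summed over the invariant children $c$. The boundary circles and the noninvariant discs contribute zero, so
$$a_v-\sum a_c=L(D_v^\circ)-L(p_v)+\sum L(p_c).$$
The right-hand side is additive in the local system on the total space of the family $D_v^\circ$. So we may evaluate it on an irreducible one, whose restriction to a fiber is then semisimple and elementary. There are three cases.

If the restriction is trivial, the local system comes from the circle, say with trace $t$. With $l$ invariant children, we get $(1-l)t-t+lt=0$.

If it is singular at a nontrivial orbit of children, it is induced from a cyclic cover of the circle, and all the traces vanish.

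If it is singular at a single child $c_0$, it extends to the annuli $D_v-D_{c_0}$, whose Lefschetz number is zero. Hence $L(D_v^\circ)=-\sum_{c\ne c_0}L(p_c)$. The loops $p_v$ and $p_{c_0}$ are homotopic in this family of annuli, so we again get zero.

The claim shows that the trace of the monodromy on $\bigoplus\Phi_i$ equals the dimension. Its eigenvalues are roots of unity, so they are all $1$, and no summands are permuted.
\end{proof}

\begin{thm}\label{polar}
The polar curve of every critical subvariety has bounded genus.
\end{thm}
\begin{proof}
Consider $s:\Gamma_k\to\PPP^1$. Its sheets near $b$ are critical points on $Z'_k$, and they index nonzero summands of $\bigoplus\Phi_i$. The exceptional points contribute $O(k^{2g-2})$ to the ramification. Among the other points, those of kind (i) contribute nothing, and by Lemma \ref{iness} a) neither do the inessential ones. Each remaining point contributes at most $2N$. By Riemann--Hurwitz, Proposition \ref{count} and (\ref{e1}), $\deg K_\Gamma\le2NC$.
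\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} when $Y\ne A$]
Here $\bar X$ is critical, and we may assume that $W(\bar X)$ maps to $X$. The images of the polar curves $\Gamma$ pass through two general points of $X$. In particular their normal sheaves are generically globally generated, so $K_X\cdot\Gamma\le\deg K_\Gamma$.

A section of $mK_X$ vanishing to order $>m\deg K_\Gamma$ at a general point vanishes on all these curves through the point, and hence is zero. Thus $\vol(X)\le(\deg K_\Gamma)^n$, and Theorem \ref{polar} applies.
\end{proof}

\section{Varieties with $a(X)=A$}
Now $A$ is simple and $n=g$. The polar curves lie in the ramification divisor and do not cover $X$. We will instead bound the poles of the leading coefficients of pluricanonical forms along this divisor. A point of $\bar X$ is \emph{standard} if $f$ has the form $(z_1,\dots,z_{n-1},z_n^e)$ in suitable local coordinates.

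\subsection{Surface germs}
Let $S\to(\mathbb C^2,0)$ be a finite map from a normal surface germ, and let $m$ be the number defined in \S2.1 for its closed point. Take coordinates $(z,\ell)$ with $z$ general. The Milnor fiber $F=\{z=\epsilon\}$ is a connected branched cover of a disc with coordinate $\ell/\epsilon$. Its branch points lie near the slopes $t$ of the tangent directions of the branch curve.

Let $F_t$ be the preimage of a small disc around $t$, and let $\tau_t$ be the permutation of the sheets along its boundary. The rotation $(z,\ell)\mapsto {\bf e}(\vartheta)(z,\ell)$ induces a permutation $\sigma$ of the sheets. It commutes with the $\tau_t$ and extends to the Milnor monodromy. Its orbits correspond to the boundary circles of $F$.

We call a tangent direction $t$ \emph{tame} if the local monodromies at the branch points near $t$ have disjoint supports, and $\tau_t$ maps each orbit of $\sigma$ to itself. In particular $\tau_t\ne1$ for tame $t$.

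\begin{lem}\label{germ}
There are at most $(m+1)(2m+1)$ tame directions. If $m=0$ and there is a tame direction, then $S$ is standard.
\end{lem}
\begin{proof}
The vanishing cycles of $IC_S$ are $\Phi=H^1(F)/H^1({\rm link})$. Classes from the link are monodromy invariant. They also vanish on $\partial F$, since the meridians of the exceptional curves of a resolution are torsion in the homology of the link. Hence $\Phi$ surjects onto the reduced permutation representation on the orbits of $\sigma$, and there are at most $m+1$ orbits. Also, the generalized eigenspaces satisfy $\dim H^1(F)_\zeta\le m$ for $\zeta\ne1$.

Let $r_\zeta\le m+1$ be the dimension of the $\zeta$-eigenspace of $\sigma$ in the permutation representation on the sheets. Taking $\zeta$-parts of Euler characteristics, for $\zeta\neq 1$, gives
$$\sum_t\big(r_\zeta-\chi_\zeta(F_t)\big)=r_\zeta+\dim H^1(F)_\zeta\le2m+1 .$$
Each summand is at least $r_\zeta-\dim H^0(F_t)_\zeta$, and hence at least the rank of $\tau_t-1$ on this eigenspace. If $t$ is tame, $\tau_t$ acts on some orbit $O$ as a nontrivial power of $\sigma$. So its summand is positive for $\zeta={\bf e}(1/|O|)$. This proves the first assertion.

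If $m=0$, then $\sigma$ is a single cycle, of length $d$. For $\zeta={\bf e}(1/d)$ the sum is $1$, and the tame direction accounts for it. Any other $F_{t'}$ has $H^0(F_{t'})_\zeta\ne0$, so it has $d$ components and is unramified. Thus there is only one tangent direction. Since $F$ is connected and the supports are disjoint, there is only one branch point. So the branch curve is smooth and $S$ is standard.
\end{proof}

\subsection{The ramification divisor}
Let $\pi:W\to\PPP^{g-1}$ be a smooth projective model of the Galois closure of the compositum of all the $W(Z')$, dominating each of them. Let $\Gamma$ now be the preimage of a general line. By Theorems \ref{TN} and \ref{polar}, the degree of $\pi$ and the genus of $\Gamma$ are bounded. The \emph{degree} of a divisor on $W$ is its intersection number with $\Gamma$. We disregard divisors of degree zero.

The embeddings of the function fields of the $W(Z')$ in that of $W$ give morphisms $x_j:W\to A$, which we call \emph{sheets}. For general $p\in W$, the $x_j(p)$ are all the points of the varieties $f(Z')$ at which $\pi(p)$ is conormal.

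\begin{lem}\label{forms}
The divisor of zeros of a nonzero holomorphic form on $W$ has bounded degree. If a nonconstant morphism $\phi:W\to A$ contracts a prime divisor $\Delta$ to $0$, then $\deg\Delta$ and the order of vanishing of $\phi$ along $\Delta$ are bounded.
\end{lem}
\begin{proof}
The first assertion follows by restricting $\Omega^i_W\subset\pi^*\Omega^i_{\PPP^{g-1}}({\rm Ram}\,\pi)$ to $\Gamma$. Applied to the pull-back of a $1$-form on $A$, it bounds the order of vanishing.

If $\dim\phi(W)\ge2$, the nonzero pull-back of some $2$-form vanishes on $\Delta$. Otherwise $\Delta$ lies in a fiber of a map to a curve, whose genus is at least $2$ because $A$ is simple. Then the pull-back of some nonzero $1$-form on this curve vanishes on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} when $Y=A$]
Let $R\subset\bar X$ be a ramification divisor, of index $e$. The number of such $R$ and their indices are bounded, by Theorem \ref{TN}. Fix $\tilde x:W\to W(R)\to R$, and put $x=f\circ\tilde x$. Take linear coordinates $(z',z_n)$ on $A$, and let $v=\partial/\partial z_n$.

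Let $D_0\subset W$ be the union of ${\rm Ram}\,\pi$ and of the zero divisors of the forms $x_j^*(dz_1\wedge\dots\wedge dz_{n-1})$, where $x_j$ runs over the sheets whose image is a divisor. It has bounded degree. Let $D$ be the union of $D_0$ and of the divisors which $\tilde x$ maps into the nonstandard locus.

Let $\Delta\not\subset D_0$ be a component of $D$. Then $Z'=\tilde x(\Delta)$ has codimension $2$. A general transversal slice of $Z'$ is a surface germ as above, and $\pi$ determines a tangent direction of its branch curve. We say that $\Delta$ is tame if this direction is tame. Shrinking $\Lambda^\circ$, we may assume that the image of $\Delta$ gives a special divisor.

\begin{claim}\label{c3}
If $\Delta$ is not tame, the points $b\in\Pi$ of kind (iii) which come from $\Delta$ are essential.
\end{claim}
\begin{proof}[Proof of Claim \ref{c3}]
Suppose that such a point is not essential. By generic topological triviality, the same holds for a dense open set of triples $(h,h_1,h_0)$ with $h$ singular along the same component of the special divisor. We are therefore free to take the $2$-jets in any nonempty open set.

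Consider the branches of the branch divisor at a general point of $Z=f(Z')$. Those with the given tangent direction are images of sheets, and so they are smooth, since $\Delta\not\subset D_0$. Choose coordinates $(\ell,z,y)$ with $Z=\{\ell=z=0\}$ in which they are $\ell=a_i(z,y)z^2$, with $a_1=0$. On the other branches $|z|\le{\rm const}\cdot|\ell|$. Give weight $2$ to $\ell$ and weight $1$ to $z,y,s$. Up to a function of $s$,
$$(h+sh_1)/h_0=\ell+Q(z,y)+sL(z,y)+(\text{terms of weight}\ge3),$$
with $Q$ a general quadratic form and $L$ a general linear form.

Substitute $(s^2\ell,sz,sy)$ for $(\ell,z,y)$ and divide by $s^2$. As $s\to0$, the function tends to $\ell+Q+L$, and the other branches collapse into $z=0$. The critical point $(z_0,y_0)$ of $Q+L$ has $z_0\neq0$, and its critical value differs from that of $(Q+L)|_{z=0}$. Multiplying $Q$ and $L$ by a large constant and rescaling $\ell$, we make the $a_i$ as small as we wish. The critical values on the tangent branches then lie in a small disc which omits the critical value on $Z$.

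Near $(0,z_0,y_0)$, the map $f$ is topologically the product of a polydisc with a branched cover of the $\ell$-disc, and the function is the sum of $\ell$ and a Morse function on the polydisc. By Thom--Sebastiani, the monodromies on the vanishing cycles are $(-1)^{n-1}$ times those of this branched cover. By Lemma \ref{iness} b), the local permutation matrices of the cover satisfy the hypothesis of Lemma \ref{unit}. For permutation matrices, orthogonality of the images means that the supports are disjoint.

If $\sigma$ has a single orbit, it follows that $\Delta$ is tame. Otherwise $Z'$ is critical. At the critical point on $Z$, the differential of the function is proportional to $d\ell+(cs+O(s^2))\,dz$, with $c\ne0$ because $z_0\ne0$. As $s$ turns once around $0$, its kernel turns once around the direction $t$. So the boundary circles of the Milnor fiber are permuted by $\tau_t$. The Morse factor along $Z$ is nondegenerate at $s=0$ and has no monodromy. By Lemma \ref{iness} a), $\tau_t$ is unipotent on the reduced permutation representation on the orbits of $\sigma$, so it fixes each orbit. Hence $\Delta$ is tame.
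\end{proof}

\begin{claim}\label{c4}
The degree of $D$ is bounded.
\end{claim}
\begin{proof}[Proof of Claim \ref{c4}]
Let $d$ be the total $\xi$-degree of the images in $W(R)$ of the components $\Delta\not\subset D_0$ which are not tame. The curve $\Gamma_k\subset W(R)_k$ meets their preimages in $dk^{2g}+O(k^{2g-2})$ points. These lie over essential points of multiplicity at most $N$, and at most $N$ of them lie over each. By Proposition \ref{count}, $d$ is bounded. As $\deg\pi$ is bounded, so is the total degree of these components.

If $\Delta$ is tame, then $Z'$ is critical by Lemma \ref{germ}. There are at most $N$ critical subvarieties, and each has a bounded number of tame directions. So the number of tame $\Delta$ is bounded. Since $W$ is Galois over $\PPP^{g-1}$, some sheet $x_j$ with image $f(Z')$ agrees with $x$ on $\Delta$. The morphism $x-x_j$ is not constant, because the two images have different dimensions. By Lemma \ref{forms}, $\deg\Delta$ is bounded.
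\end{proof}

Now let $\Delta$ be any component of $D$, with local equation $\varpi$ at a general point. Let $e_0$ be the ramification index of $\pi$ along $\Delta$, and let $r$ be the order of $x^*(dz_1\wedge\dots\wedge dz_{n-1})$ along $\Delta$. Both are bounded.

\begin{claim}\label{c5}
There is a bounded number $\kappa_0$ such that, for $p$ near a general point of $\Delta$ and $0<|\varrho|<|\varpi(p)|^{\kappa_0}$, the point $x(p)+\varrho v$ is not on the branch divisor.
\end{claim}
\begin{proof}[Proof of Claim \ref{c5}]
As $A$ is simple, the branch divisor contains no line. By Weierstrass preparation, the small $\varrho\neq0$ for which $x(p)+\varrho v$ lies on it are given by finitely many Puiseux series $\varrho(p)=\varpi^\kappa\cdot({\rm unit})$. We must bound $\kappa$, so assume that it is large.

The derivatives of $\varrho$ with respect to $z'$ are $O(\varpi^{\kappa-r-1})$. So the conormal direction of the hypersurface $x+\varrho v$ at $p$ is $\pi(\hat p)$, for a point $\hat p=p+O(\varpi^{\kappa-r-e_0})$. Hence $x(p)+\varrho(p)v=x_j(\hat p)$ for some sheet $x_j$. It follows that $x_j-x$ vanishes along $\Delta$ to order at least $\kappa-r-e_0$.

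By Lemma \ref{forms}, either $\kappa$ is bounded or $x_j=x$. In the second case $z'(x(\hat p))=z'(x(p))$. The map $z'\circ x$ is injective on the ball of radius $|\varpi(p)|^{r+2}$ around $p$. So if $\kappa>2r+e_0+2$, then $\hat p=p$ and $\varrho=0$, a contradiction.
\end{proof}

Write a section of $mK_X$ as $\varphi\cdot(dz_1\wedge\dots\wedge dz_n)^m$. The rational function $\varphi$ on $\bar X$ has poles only along the ramification divisors, and its pole along $R$ has order at most $(e-1)m$. Near a general point of $R$ we have coordinates $(p,u)$, in which $f=x(p)+u^ev$. If the pole has order $j\ge1$, write $\varphi=\varphi_j(p)u^{-j}+\cdots$. Then $\varphi_j^e$ is a rational function on $W$ whose polar divisor is supported on $D$.

\begin{claim}\label{c6}
The polar divisor of $\varphi_j^e$ has degree at most $C'm$, with $C'$ bounded.
\end{claim}
\begin{proof}[Proof of Claim \ref{c6}]
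By Claim \ref{c5}, near a general point of $\Delta$ the coordinates $(p,u)$ extend to the region $|u|^e<|\varpi(p)|^{\kappa_0}$, up to multiplication of $u$ by roots of unity. This region maps to $\bar X$ with fibers of uniformly finite cardinality.

The measure $|\varphi|^{2/m}|dz_1\wedge\dots\wedge dz_n|^2$ has finite mass on $X$. By subharmonicity, the mean of $|\varphi|^{2/m}$ on a circle $|u|={\rm const}<1$ is at least $|\varphi_j|^{2/m}$. Integrating over $u$, we find that $|\varphi_j|^{2/m}|\varpi|^{2r+2\kappa_0}$ is locally integrable. So the pole of $\varphi_j^e$ along $\Delta$ has order at most $e(r+\kappa_0+1)m$. Now use Claim \ref{c4}.
\end{proof}

The curves $\Gamma$ through a general point $p_0$ sweep out $W$. By Claim \ref{c6}, a nonzero $\varphi_j$ therefore vanishes at $p_0$ to order at most $C'm$. So for given $R$ and $j$, the coefficients $\varphi_j$ span a space of dimension at most $(C'm+1)^{n-1}$. If $\varphi$ has no pole along any $R$, it is constant, because $\bar X$ is normal. Filtering by the orders of the poles, we obtain
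$$P_m(X)\le1+\sum_R(e_R-1)\,m\,(C'm+1)^{n-1}\le1+Nm(C'm+1)^{n-1}.$$
Hence $\vol(X)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $A$ is simple, $(*)$ holds. For $i>0$, the locus $V^i(a_*\omega_X)=\{\eta:h^i(a_*\omega_X\ot\eta)\ne0\}$ is a finite union of translates of proper abelian subvarieties, and hence is finite. It is empty for $i>n$ and contains $0$ for $i=n$. The inequality $\chi\ge\min_{i>0}(\operatorname{codim}V^i-i)$ of \cite{PP} gives $g\le n+\chi$. Theorem \ref{T3} now bounds $\vol(X)$ in terms of $n$ and $c$.

By Kawamata's structure theorem \cite{Ka} and the simplicity of $A$, the variety $X$ is either birational to an abelian variety or of general type. Varieties of general type with given dimension and bounded volume are birationally bounded \cite{HM}.
\end{proof}

\end{document}
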